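\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{assumption}[definition]{Assumption}

\title{Finitely many events rule out each component count\\
in a misspecified mixture model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finite mixture models are often fit in order to count the groups in a
population. Cai, Campbell, and Broderick proved that if the component family
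is misspecified, the posterior probability of each fixed number of components
tends to zero almost surely. We give a short, self-contained proof of their
theorem. One compactness argument produces finitely many events such that
every mixture of at most $k$ components gives too little probability to one of
them. The law of large numbers then shows that the posterior abandons those
mixtures. The proof has no case analysis, uses no convergence of mixing
measures, and quotes no posterior consistency theorem. It also shows that one
of the original hypotheses, mixture identifiability, is not needed.
\end{abstract}

\section{Introduction}
\label{sec-intro}

Mixture models describe a heterogeneous population as a combination of simpler
ones. The number of components is often the quantity of scientific interest,
as when it stands for a number of cell types or of ancestral populations. A
Bayesian analyst can give this number a prior and report its posterior
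\citep{miller2018}. When the component family is correct, that posterior is
consistent \citep{nobile1994}.

What happens when the family is slightly wrong? It had long been observed that
extra components are recruited to repair the fit
\citep[Section~7.1]{fruhwirth2006}. \citet{cai2021} turned this observation
into a theorem: under mild conditions the component-count posterior
\emph{diverges}, meaning that every fixed count has posterior probability
tending to zero.

This paper gives a simpler proof of their theorem. We regard a distribution as
the list of probabilities it assigns to events, that is, as a point of a
compact cube. Limits of components then always exist, although they may be
only finitely additive. But a limit that appears with positive weight in a
decomposition of the true distribution is bounded by a multiple of that
distribution, and so it is countably additive. This one inequality deals with
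components that drift away, flatten out, or collapse, all at once.

Section~\ref{sec-main} states the theorem and Section~\ref{sec-setup} gives
the definitions. The whole proof is in Section~\ref{sec-proof}.
Section~\ref{sec-varying} treats priors that change with the sample size, and
Section~\ref{sec-related} records the sources of the ideas we use.

\medskip\noindent\textbf{Comparison with the original proof.}
The only earlier proof we know is that of \citet[Section~4]{cai2021}. It
quotes Schwartz's theorem and then shows that mixtures of at most $k$
components cannot converge weakly to the truth. The second part has two cases.
If the mixing measures concentrate on a compact set, they are truncated and
renormalized, the mixing map is inverted by identifiability, uniform
continuity of the inverse gives a Cauchy sequence, and a lemma on supports
counts the atoms of its limit. Otherwise an escaping atom is selected and its
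degeneracy is transferred to the mixture.

We need none of these constructions. They are replaced by Tychonoff's theorem
and the inequality above. Moreover, our compactness argument delivers single
events, for which the statistical part is a direct calculation. So we can
prove that part too, instead of quoting Schwartz's theorem.

\section{Main result}
\label{sec-main}

Let $\Psi=\{\psi_\theta:\theta\in\Theta\}$ be a family of component
distributions. A mixing measure $g=\sum_j p_j\delta_{\theta_j}$ with finitely
many atoms determines the mixture $f=\sum_j p_j\psi_{\theta_j}$. The model
draws $g$ from a prior $\Pi$ and treats the data $X_{1:N}=(X_1,\dots,X_N)$ as
i.i.d.\ from $f$. Write $\GG_k$ for the set of mixing measures with at most
$k$ atoms, and $\Pi(k\mid X_{1:N})$ for the posterior probability of exactly
$k$ atoms.

\begin{theorem}[Main result]
\label{thm-main}
Let $X_1,X_2,\dots$ be i.i.d.\ from a distribution $f_0$ that is not a finite
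mixture of members of $\Psi$. Suppose that
\begin{itemize}
\item the KL-support of $\Pi$ contains $f_0$ (Assumption~\ref{asm-kl}), and
\item $\Psi$ is continuous and has degenerate limits
(Assumption~\ref{asm-family}).
\end{itemize}
Then for each $k\in\nats$ there is a constant $c>0$ such that
\[
e^{cN}\,\Pi(\GG_k\mid X_{1:N})\longrightarrow 0\qquad f_0\text{-a.s.}
\]
In particular, $\Pi(k\mid X_{1:N})\to0$ $f_0$-a.s.\ for every $k\in\nats$.
\end{theorem}

Theorem~2.1 of \citet{cai2021} is the last assertion, under the same
hypotheses together with mixture identifiability. It is therefore contained in
Theorem~\ref{thm-main}.

\medskip\noindent\textbf{Extension: Priors that vary with $N$.}
The same argument gives divergence in probability for a sequence of priors;
see Section~\ref{sec-varying}.

\section{Precise setup and assumptions in Theorem~\ref{thm-main}}
\label{sec-setup}

The setting and the definitions below are those of \citet{cai2021}.

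\subsection{Notation and setup}

The sample space $\XX$ and the parameter space $\Theta$ are Polish, and $\B$
is the Borel $\sigma$-algebra of $\XX$. We write $\Rightarrow$ for weak
convergence and $d$ for the L\'evy--Prokhorov metric. The three textbook facts
about them that we use are stated in Appendix~\ref{app-background}. Each
$\psi_\theta$ is absolutely continuous with respect to a fixed $\sigma$-finite
measure $\mu$, and $\theta\mapsto\psi_\theta(B)$ is measurable for $B\in\B$.

Let $\GG=\bigcup_k\GG_k$, and for $g\in\GG$ put
$f_g=\int\psi_\theta\,dg(\theta)$. We use the same letter for a distribution
and its $\mu$-density. For measurable $A\subseteq\GG$, the posterior is
\begin{equation}
\label{eq-posterior}
\Pi(A\mid X_{1:N})=
\frac{\int_A\prod_{n=1}^N f_g(X_n)\,d\Pi(g)}
     {\int_\GG\prod_{n=1}^N f_g(X_n)\,d\Pi(g)},
\end{equation}
where, as usual, the densities $f_g(x)$ are taken jointly measurable in
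$(g,x)$. Expectations $\EE$ and almost-sure statements refer to i.i.d.\
sampling from $f_0$.

\subsection{Model assumptions}

The first assumption concerns the prior. Let
$\KL(f_0,f)=\int\log(df_0/df)\,df_0$ if $f_0\ll f$, and let
$\KL(f_0,f)=\infty$ otherwise.

\begin{assumption}
\label{asm-kl}
$\Pi(g:\KL(f_0,f_g)<\epsilon)>0$ for every $\epsilon>0$.
\end{assumption}

In particular $f_0\ll f_g\ll\mu$ for some $g$, so $f_0$ has a $\mu$-density.
The second assumption concerns the components.

\begin{definition}
A sequence of distributions $(\psi_i)$ is \emph{$\mu$-wide} if
$\limsup_i\phi_i(C)=0$ whenever $C$ is a closed $\mu$-null set and $(\phi_i)$
is a sequence of distributions with $d(\psi_i,\phi_i)\to0$.
\end{definition}

\begin{assumption}
\label{asm-family}
The family $\Psi$ is \emph{continuous}: $\theta_i\to\theta$ implies
$\psi_{\theta_i}\Rightarrow\psi_\theta$. It also has \emph{degenerate limits}:
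whenever $(\psi_{\theta_i})$ is tight and $\mu$-wide, the sequence
$(\theta_i)$ is relatively compact in $\Theta$.
\end{assumption}

We do not assume mixture identifiability, that is, injectivity of
$g\mapsto f_g$.

\section{Proof of Theorem~\ref{thm-main}}
\label{sec-proof}

There are three steps. The first restates Assumption~\ref{asm-family} as a
closure property. The second finds finitely many events that separate $f_0$
from all mixtures of at most $k$ components. The third shows that one such
event is enough to move the posterior.

View each distribution on $\XX$ as a point of the cube $[0,1]^\B$. With the
product topology, the cube is compact by Tychonoff's theorem. Let $Q$ be the
closure of $\Psi$ in the cube. Every $q\in Q$ is finitely additive, has
$q(\XX)=1$, and vanishes on $\mu$-null sets, because these are closed
conditions that hold on $\Psi$.

\medskip\noindent\textbf{Step 1: Every countably additive $q\in Q$ belongs to
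$\Psi$.}
Bounded continuous functions are uniform limits of simple functions, so on
probability measures the product topology is finer than the weak topology.
Thus $q$ is in the weak closure of $\Psi$, and $\psi_{\theta_i}\Rightarrow q$
for some sequence $(\theta_i)$. Being convergent, $(\psi_{\theta_i})$ is
tight. It is also $\mu$-wide: if $d(\psi_{\theta_i},\phi_i)\to0$, then
$\phi_i\Rightarrow q$, so $\limsup_i\phi_i(C)\le q(C)=0$ for every closed
$\mu$-null set $C$. By Assumption~\ref{asm-family}, a subsequence of
$(\theta_i)$ converges to some $\theta\in\Theta$, and $q=\psi_\theta$.

\medskip\noindent\textbf{Step 2: Finitely many events separate $f_0$ from
$\GG_k$.}
The set
\[
M=\Big\{\sum_{j=1}^k p_jq_j:\ p_j\ge0,\ \sum_{j=1}^kp_j=1,\ q_j\in Q\Big\}
\]
contains $f_g$ for all $g\in\GG_k$. It is compact, being a continuous image of
the product of a simplex and $Q^k$.

It does not contain $f_0$. Indeed, suppose $f_0=\sum_jp_jq_j$. If $p_j>0$,
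then
\[
q_j\le f_0/p_j .
\]
Hence $q_j(B_n)\to0$ whenever $B_n\downarrow\varnothing$, so $q_j$ is
countably additive, and $q_j\in\Psi$ by Step~1. This makes $f_0$ a finite
mixture of members of $\Psi$, contrary to hypothesis.

Each $m\in M$ therefore differs from $f_0$ on some event $B$. Passing to the
complement if necessary, we have $m(B)<f_0(B)$. So the open sets
$\{m:m(B)<r\}$, with $B\in\B$ and $0<r<f_0(B)$, cover $M$. Taking a finite
subcover, we see that $\GG_k$ lies in a finite union of sets of the form
\begin{equation}
\label{eq-A}
A=\{g\in\GG:f_g(B)<r\},\qquad 0<r<f_0(B).
\end{equation}

\medskip\noindent\textbf{Step 3: Each set \eqref{eq-A} has exponentially small
posterior mass.}
For $t\in(0,1)$ consider the bounded positive function $w=1+t(\ind_B-r)$. As a
function of $t$, the integral $\int\log w\,df_0$ vanishes at $0$ and has
derivative $f_0(B)-r>0$ there. Fix a $t$ for which it is positive, and call
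its value $3c$. Put
\[
L_N(g)=\prod_{n=1}^N\frac{w(X_n)\,f_g(X_n)}{f_0(X_n)} .
\]
Factors that do not depend on $g$ cancel in \eqref{eq-posterior}, so
\begin{equation}
\label{eq-ratio}
e^{cN}\,\Pi(A\mid X_{1:N})
=\frac{e^{-cN}\int_A L_N\,d\Pi}{e^{-2cN}\int_\GG L_N\,d\Pi}.
\end{equation}

The numerator tends to $0$ almost surely. For $g\in A$ we have
\[
\EE L_N(g)\le\Big(\int w\,df_g\Big)^N=\big(1+t(f_g(B)-r)\big)^N\le1,
\]
so the sum of the numerators over $N$ has finite expectation.

The denominator tends to $\infty$ almost surely. Let
$V=\{g:\KL(f_0,f_g)<c\}$, so that $\Pi(V)>0$ by Assumption~\ref{asm-kl}. For
each $g\in V$, the strong law of large numbers gives
\[
N^{-1}\log L_N(g)\longrightarrow 3c-\KL(f_0,f_g)>2c\qquad\text{a.s.}
\]
By Fubini's theorem, almost surely $e^{-2cN}L_N(g)\to\infty$ for $\Pi$-almost
every $g\in V$. Fatou's lemma now gives the claim.

Thus \eqref{eq-ratio} tends to $0$ almost surely. Summing over the finitely
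many sets from Step~2, and taking the smallest of their constants $c$, proves
the theorem. \qed

\section{Extension to priors that vary with $N$}
\label{sec-varying}

\citet[Corollary~5.2]{cai2021} also allow the prior to depend on the sample
size. Only the denominator in Step~3 needs a new estimate, and identifiability
is again unnecessary.

\begin{corollary}
In Theorem~\ref{thm-main}, replace $\Pi$ by nonrandom priors $\Pi_N$ such that
\[
\liminf_{N\to\infty}\Pi_N(g:\KL(f_0,f_g)<\epsilon)>0
\quad\text{for every }\epsilon>0 .
\]
Then $\Pi_N(\GG_k\mid X_{1:N})\to0$ in $f_0$-probability for every
$k\in\nats$.
\end{corollary}

\begin{proof}
Steps 1 and 2 and the bound on the numerator of \eqref{eq-ratio} are
unchanged. It suffices to show that the denominator is at least $1$ with
probability tending to $1$.

Fix $\epsilon>0$ and let $V=\{g:\KL(f_0,f_g)<\epsilon\}$. Choose $a>0$ with
$\Pi_N(V)\ge a$ for large $N$, and put
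$R_N(g)=\prod_{n\le N}f_g(X_n)/f_0(X_n)$. For $g\in V$ we have
$\EE\log R_N\ge-N\epsilon$ and $\EE(\log R_N)^+\le\EE R_N\le1$. Hence
$Y_N=\int(\log R_N)^-\,d\Pi_N(\,\cdot\mid V)$ has mean at most $N\epsilon+1$.
By Markov's inequality, $Y_N\le cN/2$ except with probability at most
$2\epsilon/c+o(1)$. On that event, Jensen's inequality gives
$\int R_N\,d\Pi_N\ge ae^{-Y_N}\ge ae^{-cN/2}$, so the denominator is at least
\[
a\,e^{-5cN/2}\prod_{n=1}^N w(X_n).
\]
This tends to $\infty$ almost surely, since $\int\log w\,df_0=3c$. As
$\epsilon$ was arbitrary, the result follows.
\end{proof}

\section{Related work}
\label{sec-related}

The divergence theorem, the degenerate-limits condition, and the plan of
separating $f_0$ from the $k$-component mixtures are due to \citet{cai2021}.
Step~1 uses tightness and the portmanteau theorem much as their second case
does, but applies them to a single component. The same authors carry their
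techniques over to power posteriors in \citet{cai2020}.

Compactifying a model and extracting a finite subcover is a classical route to
consistency \citep{wald1949,kiefer1956}. That the number of components is not
underestimated in the limit was shown for penalized likelihood by
\citet{leroux1992}. Bayesian results of this kind, for well-specified models,
appear in \citet{ishwaran2001} and \citet{chambaz2008}. Closures among
finitely additive probabilities are used by \citet{larsson2026} to
characterize testable hypotheses. The fact that domination by a finite measure
forces countable additivity is standard \citep[see][]{yosida1952}. Our
contribution is to apply this fact to the individual components of a mixture,
as in Step~2.

Step~3 proves a special case of the theorem of \citet{schwartz1965}, and the
exponential rate is already implicit in her method. The Fubini--Fatou bound on
the denominator is the usual one \citep[Section~4.4]{ghosh2003}. Controlling
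the numerator by an expectation, without constructing tests, is in the spirit
of \citet{walker2001} and \citet{walker2004}. The factor $1+t(\ind_B-r)$ is
the familiar bet on the mean of a bounded variable \citep{waudby2024}.

\section{Discussion}
\label{sec-discussion}

Steps 2 and 3 use no topology on $\XX$ or $\Theta$. All they require of the
dominated family $\Psi$ is the conclusion of Step~1, namely that $\Psi$ is
closed among probability measures in the topology of setwise convergence.
Theorem~\ref{thm-main} therefore holds on any measurable sample space with
this single condition in place of Assumption~\ref{asm-family}.

The condition cannot simply be omitted. Take
$\Psi=\{\mathcal N(\theta,1):\theta\neq0\}$ and $f_0=\mathcal N(0,1)$. Every
finite mixture of $\Psi$ has second moment greater than $1$, so $f_0$ is not
one of them. The prior that uses one component with
$\theta\sim\mathcal N(0,1)$ satisfies Assumption~\ref{asm-kl}, yet
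$\Pi(1\mid X_{1:N})=1$ for all $N$.

\appendix

\section{Background on weak convergence}
\label{app-background}

The weak topology on the probability measures on a Polish space $\XX$ is the
coarsest one that makes $\phi\mapsto\int h\,d\phi$ continuous for every
bounded continuous $h$. Step~1 uses the following facts
\citep[Appendix~A]{ghosal2017}.
\begin{enumerate}
\item The L\'evy--Prokhorov distance $d$ metrizes the weak topology.
\item A weakly convergent sequence $(\phi_i)$ is tight: for every
$\epsilon>0$ there is a compact $K\subseteq\XX$ with
$\inf_i\phi_i(K)\ge1-\epsilon$.
\item If $\phi_i\Rightarrow\phi$ and $C$ is closed, then
$\limsup_i\phi_i(C)\le\phi(C)$.
\end{enumerate}

\end{document}
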